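\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{0.5em}{0.8em}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\begin{center}
{\Large\bf A Sharp Threshold for\\[4pt] Monochromatic Quasi-progressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The theorem of van der Waerden [1] asserts that there is a least integer
$W(k)$ such that every $2$-colouring of $\{1,2,\ldots,W(k)\}$ has a
monochromatic $k$-term arithmetic progression. Erd\H{o}s asked whether
$W(k)$ grows faster than every exponential. In 2026, Fox and Hunter [11]
proved the corresponding statement for three colours, and a preprint of
OpenAI [12] then showed that $W(k)>k^{ck}$ for an absolute constant $c>0$
and all large $k$.

Monochromatic progressions should be easier to find if the gaps are
allowed to vary. Following Brown, Erd\H{o}s and Freedman [4], we call a
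sequence of integers $x_0,x_1,\ldots,x_{k-1}$ a {\em quasi-progression of
diameter $n$} if there is an integer $d\ge1$ such that
$$d\le x_{j+1}-x_j\le d+n\qquad(0\le j\le k-2).$$
Let $Q_n(k)$ be the least $N$ such that every $2$-colouring of
$\{1,2,\ldots,N\}$ has a monochromatic $k$-term quasi-progression of
diameter $n$. Thus $W(k)=Q_0(k)\ge Q_1(k)\ge Q_2(k)\ge\cdots$. Diameter
$1$ already admits all Beatty sequences $\lfloor j\alpha+\beta\rfloor$
with $\alpha\ge1$.

Landman [5] (see also [7]) took up the problem of how fast these
functions grow. He proved a quadratic lower bound for $n=1$ and a cubic
upper bound for $n\ge 2k/3$. Jobson, K\'ezdy, Snevily and White [9]
obtained a quadratic upper bound for diameters down to $k/2$. At the
other end, Vijay [8] showed that $Q_1(k)$ is at least exponential, and
Janardhanan and Vijay [10] raised the base to $1.08239\ldots$. With two
colours their method gives no exponential bound for any $n\ge2$.

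This leaves two questions. Does a little freedom in the gaps bring the
growth down to exponential? And how much freedom is needed to make it
polynomial? We answer both. The growth is superexponential for every
diameter below $k/2$, so that it drops from superexponential to quadratic
between two consecutive values of $n$.

{\bf Theorem 1} There is an absolute constant $c>0$ such that, for all
sufficiently large $k$,
$$Q_n(k)>k^{ck}\ \mbox{ if } n<k/2,\qquad\qquad
Q_n(k)\le k^2+12k\ \mbox{ if } n\ge k/2.$$

The new assertion is the first one. The quadratic bound belongs to [9],
and we include a short proof only to make the position of the threshold
easy to check. Our constant $c$ is extremely small, and we do not
determine the exact order of $Q_n(k)$ below the threshold.

The proof uses an auxiliary colouring with many colours, which displays a
prescribed local pattern somewhere along every progression. To describe
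it, fix a finite set $\Sigma$ of {\em symbols} and positive integers $s$
and $T$. An {\em $m$-template} is a list of $m$ {\em tests}, numbered
from $0$ to $m-1$. Test $i$ is a non-empty set of at most $s$ triples
$(j,e,\sigma)$, where $j$ and $e$ are integers and
$$Ti\le j<T(i+1),\qquad |e|\le Tm,\qquad\sigma\in\Sigma.$$
A {\em placement} of the template is a pair of integers $(A,\Delta)$ such
that the numbers $A+j\Delta+e$, one for each triple, are all distinct.
These numbers are the {\em points} of the placement. A function
$f:\Z\to\Sigma$ {\em passes} a test if $f(A+j\Delta+e)=\sigma$ for every
triple in it. Given at most $m^6$ templates, the Main Lemma below
supplies a function that passes at least one test in each of their
placements with $0\le A,\Delta\le m^{c_0m}$.

{\bf Proof of Theorem 1} For the lower bound it suffices to take
$n=\lfloor(k-1)/2\rfloor$. The colours will be red and blue, and a {\em
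run} is a maximal monochromatic interval. When we colour by parity, even
means red.

We shall use the following observation twice. Let $M$ be an integer and
$0<\mu<1/2$.
\begin{quote}
$(*)$ Let $\xi_0,\ldots,\xi_r$ be real numbers whose integer parts have
the same parity. If every difference $\xi_{j+1}-\xi_j$ is congruent
modulo $2$ to a number in $[M+\mu,M+1-\mu]$, then $r<1/\mu$.
\end{quote}
Indeed, after subtracting even integers we may assume that all the
$\xi_j$ have the same integer part. The differences then all lie in
$[\mu,1-\mu]$ or all lie in $[-1+\mu,-\mu]$, and their sum has absolute
value less than $1$.

Put
$$\ell=\lfloor0.9k\rfloor,\qquad T=13\cdot10^6,\qquad
U=\left\lfloor\frac{k^2}{100T}\right\rfloor,\qquad B=TU.$$
A {\em word} is a finite sequence of runs which begins with a red run and
ends with a blue one. A run is {\em ordinary} if its length is between
$0.57k$ and $0.99k$. Any interval of length $G\ge4k$ can be filled by a
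word with ordinary runs: choose an even number between $G/(0.9k)$ and
$G/(0.6k)$, and use that many runs of nearly equal length.

We need two kinds of special words. The {\em trap} consists of six runs,
of lengths
$$k-1,\quad k-n,\quad\ell,\quad k-1,\quad k-n,\quad\ell.$$
Its two runs of length $k-n$ are called {\em short}. Next, let $X$ be any
of the numbers $k,2k,4k,\ldots$ below $6U$, and let $\theta$ be any
number of the form
$$\theta=\frac1{0.98k}+\frac i{100X},\qquad i\in\{0,1,\ldots,200\},$$
which is at most $1/(0.58k)$. The {\em $(X,\theta)$-wave} is obtained by
colouring $x=0,1,2,\ldots$ by the parity of $\lfloor\theta x\rfloor$, and
stopping at the end of the first blue run that reaches $40X$. Its runs
are ordinary, and its length is between $40X$ and $42X$. Let $Z$ be the
word consisting of the trap followed by all the waves. Its length is at
most $6k+201\cdot42\cdot12U<10^6U-4k$.

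Divide the integers into {\em blocks}, block $z$ being $[zB,(z+1)B)$.
Divide each block into $13$ {\em slots} of length $10^6U$, and each slot
into {\em cells} of length $U$. A symbol will specify one of the $13$
slots, called the {\em reserved} slot, and a {\em phase} from
$\{0,1/50,2/50,\ldots,99/50\}$ for each cell in the other twelve. The
size of the set $\Sigma$ of symbols is an absolute constant.

Every function $f:\Z\to\Sigma$ now determines a red-blue colouring. Give
block $z$ the symbol $f(z)$. In each reserved slot, write a copy of $Z$,
leaving at least $2k$ integers free at both ends. A {\em stretch} is a
maximal sequence of consecutive unreserved cells with the same phase; it
may cross from one block into the next. In a stretch of phase $\varphi$,
consider the colouring by the parity of $\lfloor x/\ell+\varphi\rfloor$,
and retain its longest word, made of complete runs, that leaves at least
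$2k$ integers free at both ends. At most $4k$ integers are then free at
either end. Finally, fill the intervals between the words written so far
with words having ordinary runs. These intervals have length at least
$4k$.

In the resulting colouring every run has length at most $k-1$, and every
run which is not short has length at least $0.57k$. Suppose that
$x_0,\ldots,x_{k-1}$ are positive integers of the same colour, with all
gaps in $[d,d+n]$. We distinguish four ranges of $d$. Only in the last
will the choice of $f$ matter.

{\em First range: $d\le k/20$.} The gaps are at most $0.55k$, so the
progression can jump over short runs only. It does not fit in one run.
Hence it lies in two runs of a trap, of lengths $k-1$ and $\ell$, and
jumps over the short run between them. This jump has length at least
$k-n+1\ge n+2$, so $d\ge2$. But then there are at most $(k+\ell+1)/2<k$
terms.

In the remaining ranges $x_{k-1}-x_0>k(k-1)/20>3B$, so a whole copy of
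$Z$ lies strictly between $x_0$ and $x_{k-1}$.

{\em Second range: $k/20<d\le0.62k$.} The trap in this copy has three
consecutive runs of lengths $k-1,k-n,\ell$, of which only the middle one
has the colour of the progression. Translate so that the first of them
begins at $1$, and let $x_j$ be the last term which is at most $0$. Then
$x_{j+1}\ge k$, so $d\ge k-n$. Consequently,
$$2k-n\le x_{j+2}\le2(d+n)\le2.24k<2k-n+\ell-1.$$
This puts $x_{j+2}$ in the third run, which has the wrong colour.

{\em Third range: $0.62k<d\le3U$.} Let $X$ be the least of
$k,2k,4k,\ldots$ with $X\ge d$, so that $X<2d\le6U$. Let $\theta^*$ be
the least real number with $\theta^*\ge1/(0.98k)$ such that
$$\theta^*(d+k/4)=M+1/2\quad\mbox{for some integer }M.$$
Then $\theta^*-1/(0.98k)<1/d<2/X$. Since $d+k/4>0.87k$, we have $M\ge1$.
If $M=1$, then $\theta^*<1.5/(0.87k)=1/(0.58k)$. If $M\ge2$, minimality
gives $\theta^*<(5/3)/(0.98k)<1/(0.58k)$. So $Z$ contains an
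$(X,\theta)$-wave with $0\le\theta^*-\theta<1/(100X)$. For every $j$,
$$\left|\theta(x_{j+1}-x_j)-M-\frac12\right|\le
\frac{\theta k}4+\frac{d+k/4}{100X}\le\frac1{2.32}+\frac1{80}<0.45.$$
By $(*)$ with $\mu=1/20$, the wave contains at most $20$ terms of the
progression. However, the progression crosses the wave with gaps at most
$3X/2$, and therefore has at least $26$ terms in it.

{\em Fourth range: $d>3U$.} Put $s=12$ and $m=\lfloor U/(2Tk)\rfloor$.
Note that $Tm\le k$, and that $m/k$ tends to a positive constant. We
first attach an $m$-template to every pair of integers $a\ge1$, $d>3U$,
without reference to any colouring. For $0\le j<Tm$ let
$$I_j=[a+jd-U/4,\ a+jd+U/2],$$
and let $\varphi_j$ be a phase which is within $1/100$, modulo $2$, of
$$j\left(\frac12-\frac{d+k/4}{\ell}\right).$$
Each $I_j$ meets at most two cells, and no cell meets two of the $I_j$.

Test $i$ is built from the six intervals $I_{Ti},\ldots,I_{Ti+5}$, which
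meet at most twelve cells in all. For each block that they meet, we can
therefore choose a symbol $\sigma$ whose reserved slot avoids all six
intervals, and which gives phase $\varphi_j$ to the cells meeting $I_j$,
for $Ti\le j\le Ti+5$. Put $A=\lfloor a/B\rfloor$ and
$\Delta=\lfloor d/B\rfloor$. If $I_j$ is the first of the six intervals
to meet the block, then the number of the block is $A+j\Delta+e$ with
$-1\le e\le j+1$, and we put the triple $(j,e,\sigma)$ in the test.
Intervals used by different tests are more than $B$ apart, so
$(A,\Delta)$ is a placement of this template.

The same template serves if $a$ is changed by a multiple of $B$. When
$d\ge2B$, no block meets two of the $I_j$, and the same template serves
for all such $d$ in a residue class modulo $2\ell B$. Thus we need at
most $B(2B+2\ell B)\le k^5\le m^6$ templates. Let $f$ be the function
that the Main Lemma provides for them.

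Now suppose that our progression lies in $[1,m^{c_0m}]$, and take
$a=x_0$. Then $f$ passes some test $i$ of the corresponding placement.
For $Ti\le j\le Ti+5$, the interval $I_j$ lies in a stretch of phase
$\varphi_j$. Since $0\le x_j-a-jd\le jn\le U/4$, the term $x_j$ is at
distance at least $U/4>5k$ from both ends of $I_j$. Its colour is
therefore the parity of $\lfloor\xi_j\rfloor$, where
$\xi_j=x_j/\ell+\varphi_j$. By the choice of the phases, each of the five
differences $\xi_{j+1}-\xi_j$ is within
$$\frac k{4\ell}+\frac2{100}<0.3$$
of $1/2$ modulo $2$. This contradicts $(*)$ with $\mu=1/5$ and $r=5$.

All four ranges are impossible, and so $Q_n(k)>m^{c_0m}\ge k^{ck}$ for a
suitable absolute constant $c>0$.

For the upper bound it suffices to take $n=\lceil k/2\rceil$. Put
$d=k-n\le n$, and suppose that some colouring of $\{1,\ldots,k^2+12k\}$
has no monochromatic $k$-term quasi-progression of diameter $n$. Call a
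run {\em long} if its length exceeds $n$. In an interval without $n+1$
consecutive blue integers, the red integers form a quasi-progression of
diameter $n$, so there are fewer than $k$ of them. The same holds with
the colours exchanged. It follows that all runs are shorter than $k$,
that any $2k-1$ consecutive integers meet a long run, and that the long
runs alternate in colour. In particular, there is a long blue run among
the first $6k$ integers, and another among the last $6k$.

We join these two runs by a red sequence with gaps in $[d,k]=[d,d+n]$.
Such a sequence has at least $k$ terms, which is a contradiction. A long
blue run can be crossed in one step, between its two red neighbours. So
consider the interval between two consecutive long blue runs, and let
$[\alpha,\beta]$ be the long red run in it. Note that
$\beta-\alpha\ge d$. From the left end of the interval, step repeatedly
to the first red integer at least $d$ further on, until a point
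$x\ge\alpha$ is reached. The steps are at most $d+n$. Moreover
$x<\alpha+d$, and if $x>\alpha$ then the previous point is $x-d$. Working
in the same way from the right end, we reach a point $y$ with
$\beta-d<y\le\beta$, which is followed by $y+d$ if $y<\beta$. If
$y-x\ge d$, step from $x$ to $y$. If $0\le y-x<d$, then $y<\beta$ or
$x>\alpha$, and we step from $x$ to $y+d$ or from $x-d$ to $y$
respectively. If $y<x$, then both inequalities hold and $x-y<d$, and we
step from $x-d$ to $y+d$. As $2d\le k$, each of these steps lies in
$[d,k]$. \qed

There is a second well-known way to relax an arithmetic progression. A
{\em semi-progression of scope $t$} is a sequence whose gaps all belong
to $\{d,2d,\ldots,td\}$ for some positive integer $d$. Let $S_t(k)$ be
the corresponding Ramsey function for two colours. Landman [6] gave a
quadratic lower bound for fixed $t$, and Janardhanan and Vijay [10]
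proved that $S_t(k)>(1-2^{-t})^{-k/2}$. Here too the growth is faster
than exponential.

{\bf Theorem 2} For every $t\ge1$ there is $c(t)>0$ such that
$S_t(k)>k^{c(t)k}$ for all sufficiently large $k$.

{\bf Proof} Take $\Sigma=\{\mbox{red},\mbox{blue}\}$, $s=T=2t$ and
$m=\lfloor k/(2t)\rfloor$. We use a single template. Its test $i$ has the
triples $(2ti+r,0,\mbox{red})$ for $0\le r<t$ and $(2ti+r,0,\mbox{blue})$
for $t\le r<2t$. Colour by the function $f$ of the Main Lemma, and
consider a $k$-term semi-progression in $[1,m^{c_0m}]$ with first term
$a$ and gaps in $\{d,\ldots,td\}$. It contains one of any $t$ consecutive
members of $a,a+d,\ldots,a+(k-1)d$. Since $f$ passes a test in the
placement $(a,d)$, the semi-progression receives both colours. \qed

We turn to the result on which both lower bounds rest.

{\bf Main Lemma} Given $\Sigma$, $s$ and $T$, there is a constant $c_0>0$
with the following property. If $m$ is sufficiently large, then for every
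family of at most $m^6$ $m$-templates there is a function
$f:\Z\to\Sigma$ which passes at least one test in every placement
$(A,\Delta)$, with $0\le A,\Delta\le m^{c_0m}$, of every template in the
family.

{\em Remark:} The plan of the proof is that of [12]. From there we take
the torus coordinates, the dilation that removes short periods (compare
[11]), the mesh that shrinks near the integers, the colouring of boxes by
counting and the local lemma, and the sparse random changes on spherical
shells. The use of spheres goes back to Behrend [2]. The theorem of [12]
does not suffice for us, since we need prescribed patterns, and our
points $A+j\Delta+e$ do not form an arithmetic progression. We therefore
bring in a large prime $P$. It slows the motion on the torus so much that
$e$ hardly affects the position, while the residue modulo $P$ still tells
neighbouring integers apart.

{\bf Proof} Put $\kappa=|\Sigma|^{-s}$ and $c_0=\kappa/(1080s(s+1))$.
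From now on, a placement means one of those in the statement, taken
together with its template. Implied constants may depend on $\Sigma$, $s$
and $T$. Let
$$L=Tm,\quad D=\lceil m^{1/5}\rceil,\quad H=\lceil m^{3/10}\rceil,\quad
\lambda=(TH)!,\quad q=2^{\lceil m^{9/10}\rceil},$$
and let $P$ be a prime with $q^3\le P\le2q^3$. Define
$\omega\in\mathbb{R}^D$ by $\omega_\nu=\lambda/(Pq^\nu)$ for
$1\le\nu\le D$. Since $\lambda\le q$, we have $0<\omega_\nu\le q^{-3}$.
For an integer $z$, let $y(z)\in[0,\lambda)^D$ be the vector $z\omega$
with each coordinate reduced modulo $\lambda$.

Cut $[0,1)$ at $0$, at $1/2$, and at $v$ and $1-v$ for each number
$v=q^{-3}(1+L^{-2})^r<1/2$, $r=0,1,2,\ldots$. Repeat the cuts with period
$1$. This gives a {\em mesh} of intervals, closed on the left, with
$O(L^2\log q)=O(m^3)$ intervals per unit length. Writing $\|x\|$ for the
distance to the nearest integer, we have
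\begin{equation}
|J|\le\|x\|/L^2+q^{-3}\qquad\mbox{for every mesh interval $J$ and every }
x\in J.
\end{equation}

The {\em label} of an integer $z$ consists of its residue modulo $P$ and
the $D$ mesh intervals containing the coordinates of $y(z)$. A {\em key}
is a pair consisting of a label and an integer. With $\{x\}$ denoting the
fractional part, put
$$\psi(x)=(\{x\}-1/2)^2,\qquad\Psi(z)=q^2\sum_{\nu=1}^D\psi(y_\nu(z)).$$
The key of $z$ is its label together with $\lfloor\Psi(z)\rfloor$. Note
that $\psi$ is continuous, with Lipschitz constant $1$.

Suppose that two distinct points $z,z'$ of a placement have the same
label. They have different values of $j$, since $P>2L$. Also $z-z'=Pg$
with $0<|g|<q^D$, because $q^D\ge2^{m^{11/10}}>L(m^{c_0m}+2)$. If $\nu$
is least such that $q^\nu$ does not divide $g$, then
$(z-z')\omega_\nu=\lambda g/q^\nu$ is at distance at least $\lambda/q$
from every multiple of $\lambda$. Hence, in the Euclidean norm,
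\begin{equation}
|y(z)-y(z')|\ge\lambda/q.
\end{equation}

The {\em record} of a placement consists of its template and, for each
triple, the label of the corresponding point. There are far fewer records
than placements.

\noindent{\bf Lemma 1} The number of records is $\exp(O(m^{9/10}))$.
Among the records in which some label is repeated, at most $m^{O(D)}$
contain any given label.

\noindent{\bf Proof} Fix a template and a coordinate $\nu$, and put
$\alpha=y_\nu(A)$, $\beta=y_\nu(\Delta)$. The mesh intervals recorded in
this coordinate are determined by the position of $(\alpha,\beta)$
relative to the lines $\alpha+j\beta+e\omega_\nu=v$, where $(j,e)$ comes
from a triple and $v$ is a cut point of the mesh. A unit square meets
$O(m\cdot L\cdot m^3)=O(m^5)$ of these lines, and they divide it into
$O(m^{10})$ regions, edges and vertices. There are $\lambda^2$ unit
squares for each coordinate, and $P^2$ choices for $A$ and $\Delta$
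modulo $P$. The number of records is thus at most
$$m^6P^2\left(O(\lambda^2m^{10})\right)^D=\exp(O(m^{9/10})).$$

For the second assertion, choose the template, a triple
$(j_0,e_0,\sigma_0)$ carrying the given label, and two triples with equal
labels. There are $m^{O(1)}$ choices. The points of the last two triples
differ by $h\Delta+e$, where $0<h<L$ and $|e|\le2L$ are now known. This
difference is a multiple of $P$, which determines $\Delta$ modulo $P$.
The given label then determines $A$ modulo $P$. In each coordinate,
$h\beta$ is within $1$ of a multiple of $\lambda$, which leaves $O(L)$
values of $\lfloor\beta\rfloor$. The given label confines
$\alpha+j_0\beta+e_0\omega_\nu$ to a unit interval modulo $\lambda$, so
for each $\lfloor\beta\rfloor$ there are $O(L)$ values of
$\lfloor\alpha\rfloor$. Only $O(L^2)$ unit squares are therefore
available in each coordinate, and the bound $m^{O(D)}$ follows. \qed

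\noindent{\bf Lemma 2} No three points of a placement have the same key.

\noindent{\bf Proof} Let $z_1,z_2,z_3$ have the same label, and order
them by their values of $j$. Then $z_2-z_1=h_1\Delta+e_1$ and
$z_3-z_2=h_2\Delta+e_2$, with $h_1,h_2>0$, $h_1+h_2<L$ and
$|e_1|,|e_2|\le2L$. The integer
$$h_2(z_2-z_1)-h_1(z_3-z_2)=h_2e_1-h_1e_2$$
is a multiple of $P$ of absolute value at most $2L^2$, so it is zero.
Writing $Y_i=y(z_i)$, we deduce that
$h_2(Y_2-Y_1)-h_1(Y_3-Y_2)\in\lambda\Z^D$. By (1), the coordinates of
this vector have absolute value less than $1$, so it is zero as well.
Thus $Y_2$ divides the segment $Y_1Y_3$ in the ratio $h_1:h_2$.

The three vectors lie in one unit cube of the integer grid, and
$\Psi(z_i)$ is $q^2$ times the squared distance from $Y_i$ to its centre.
Using (2), we get
$$\frac{h_2\Psi(z_1)+h_1\Psi(z_3)}{h_1+h_2}-\Psi(z_2)
=q^2\,|Y_2-Y_1|\,|Y_3-Y_2|\ge\lambda^2\ge1.$$
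So the numbers $\Psi(z_i)$ cannot all have the same integer part. \qed

Call a placement {\em crowded} if two of its points have the same label
and their values of $j$ differ by at most $TH$. Otherwise call it {\em
spread}. This distinction depends only on the record.

\noindent{\bf Lemma 3} There is a function $f_0:\Z\to\Sigma$ which passes
at least $\kappa m/3$ tests in every spread placement.

\noindent{\bf Proof} Give the labels independent, uniformly random
symbols, and let $f_0(z)$ be the symbol of the label of $z$. From each
spread record we form {\em batches} of tests. If no label is repeated,
all $m$ tests form one batch. Otherwise we take $\lfloor m/H\rfloor$
disjoint batches of $H$ consecutive tests. In either case the labels
within a batch are distinct. Its tests are therefore passed
independently, each with probability at least $\kappa$.

For a batch of $b$ tests, let $E$ be the event that fewer than
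$\kappa b/2$ are passed, and put $x_E=e^{-\kappa b/16}$. Chernoff's
inequality gives $\Pr(E)\le e^{-\kappa b/8}=x_E^2$. We use the local
lemma of Erd\H{o}s and Lov\'asz [3] in its general form: if
$\Pr(E)\le x_E\prod(1-x_{E'})$ for every $E$, the product being over the
other events $E'$ that share a label with $E$, then with positive
probability none of the events occurs.

By Lemma 1, the sum of $x_{E'}$ over all events involving a given label
is at most
$$\exp\left(O(m^{9/10})-\kappa m/16\right)+m^{O(D)}e^{-\kappa H/16}=o(1),$$
since $D\log m=o(H)$. The event $E$ involves at most $sb$ labels, so its
product is at least $e^{-o(b)}\ge x_E$. The local lemma applies, and
gives an $f_0$ that passes at least
$(\kappa/2)H\lfloor m/H\rfloor\ge\kappa m/3$ tests in every spread
placement. \qed

The function $f_0$ tells us nothing about crowded placements. What helps
there is that their keys can be predicted from very little information.

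\noindent{\bf Lemma 4} There is a set of $\exp(O(m^{9/10}))$ real
quadratic polynomials, each with leading coefficient at least $5$, with
the following property. For every crowded placement, some polynomial $F$
in the set satisfies $|\Psi(A+j\Delta+e)-F(j)|\le1$ for all triples
$(j,e,\sigma)$.

\noindent{\bf Proof} Let $z_0=A+j_0\Delta+e_0$ and $z_1=A+j_1\Delta+e_1$
be points with the same label and $1\le h=j_1-j_0\le TH$. Put
$w=(y(z_1)-y(z_0))/h$. Then
$$h\Delta\omega+(e_1-e_0)\omega\equiv hw\pmod{\lambda\Z^D}.$$
Since $h$ divides $\lambda$, we may divide by $h$ to obtain
$\Delta\omega\equiv w-(e_1-e_0)\omega/h$ modulo $\Z^D$. For any point
$z=A+j\Delta+e$ it follows that
$$y_\nu(z)\equiv t_\nu(j)+O(L^2q^{-3})\pmod1,\qquad\mbox{where }
t_\nu(j)=\{y_\nu(z_0)\}+(j-j_0)w_\nu.$$
By (1), $|(j-j_0)w_\nu|\le\|y_\nu(z_0)\|+Lq^{-3}$, so $t_\nu(j)$ is
within $Lq^{-3}$ of $[0,1]$. As $\psi$ is Lipschitz and agrees with
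$(x-1/2)^2$ on $[0,1]$, we conclude that
$$\Psi(z)=q^2\sum_{\nu=1}^D\left(t_\nu(j)-1/2\right)^2+O(DL^2/q).$$
The main term is a quadratic polynomial in $j$. By (2), its leading
coefficient is $q^2|w|^2\ge(\lambda/h)^2\ge6$, and all its coefficients
have absolute value at most $q^3$. Round them to multiples of $1/q$, and
call the result $F$. The rounding changes the values by $O(L^2/q)$, so
the total error is less than $1$. There are at most $(3q^4)^3$
possibilities for $F$. \qed

We now obtain $f$ by altering $f_0$ at random. Independently for each
key, with probability $p=m^{-1/(60s)}$, {\em mark} the key with a
uniformly random symbol. If the key of $z$ is marked, let $f(z)$ be its
mark. Otherwise let $f(z)=f_0(z)$.

Consider a spread placement. By Lemma 2, each test shares keys with at
most $s$ other tests. Among the tests passed by $f_0$ we can therefore
find at least $\kappa m/(3s+3)$ whose sets of keys are pairwise disjoint.
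If $f$ fails all of these, then each contains a marked key. Since
$sp\le p^{1/2}$, the probability of this is at most
$$(sp)^{\kappa m/(3s+3)}\le m^{-3c_0m}.$$
There are at most $m^6(m^{c_0m}+1)^2$ placements. So with probability
$1-o(1)$, the function $f$ passes a test in every spread placement.

Next, fix a record and a polynomial $F$ from Lemma 4. To each triple
$(j,e,\sigma)$ associate three keys, formed from its recorded label and
the integers $\lfloor F(j)\rfloor-1$, $\lfloor F(j)\rfloor$ and
$\lfloor F(j)\rfloor+1$. Say that a test is {\em forced} if, for each of
its triples $(j,e,\sigma)$, all three keys are marked with $\sigma$. A
forced test is passed in every crowded placement that has this record and
this polynomial.

On one side of the vertex of $F$ there lie the values of $j$ of at least
$(m-1)/2$ whole tests. All the keys associated with the triples of these
tests are distinct. Indeed, two triples with the same $j$ have different
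labels, while $|F(j)-F(j')|\ge5$ for distinct integers $j,j'$ on the same
side of the vertex. These tests are therefore forced independently, each
with probability at least $(p/|\Sigma|)^{3s}=\kappa^3m^{-1/20}$. The
probability that none is forced is at most
$$\exp\left(-\kappa^3m^{19/20}/3\right).$$
By Lemmas 1 and 4 there are only $\exp(O(m^{9/10}))$ choices of the
record and the polynomial. So with probability $1-o(1)$, the function $f$
also passes a test in every crowded placement. This proves the Main
Lemma. \qed

\noindent{\bf References}

\noindent 1. B. L. van der Waerden, {\em Beweis einer Baudetschen
Vermutung}. Nieuw Archief voor Wiskunde 15, 1927.

\noindent 2. F. A. Behrend, {\em On sets of integers which contain no
three terms in arithmetical progression}. Proceedings of the National
Academy of Sciences 32, 1946.

\noindent 3. P. Erd\H{o}s and L. Lov\'asz, {\em Problems and results on
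3-chromatic hypergraphs and some related questions}. Infinite and Finite
Sets, North-Holland, 1975.

\noindent 4. T. C. Brown, P. Erd\H{o}s and A. R. Freedman, {\em
Quasi-progressions and descending waves}. Journal of Combinatorial
Theory, Series A 53, 1990.

\noindent 5. B. M. Landman, {\em Ramsey functions for
quasi-progressions}. Graphs and Combinatorics 14, 1998.

\noindent 6. B. M. Landman, {\em Monochromatic sequences whose gaps
belong to $\{d,2d,\ldots,md\}$}. Bulletin of the Australian Mathematical
Society 58, 1998.

\noindent 7. B. M. Landman and A. Robertson, {\em Ramsey Theory on the
Integers}. American Mathematical Society, Providence, 2004.

\noindent 8. S. Vijay, {\em On a variant of van der Waerden's theorem}.
Integers 10, 2010.

\noindent 9. A. Jobson, A. K\'ezdy, H. Snevily and S. C. White, {\em
Ramsey functions for quasi-progressions with large diameter}. Journal of
Combinatorics 2, 2011.

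\noindent 10. M. V. Janardhanan and S. Vijay, {\em Ramsey functions for
generalized progressions}. Integers 15, 2015.

\noindent 11. J. Fox and Z. Hunter, {\em Three-color van der Waerden
numbers grow super-exponentially}. arXiv:2606.02541, 2026.

\noindent 12. OpenAI, {\em Quantitative superexponential bounds for van
der Waerden numbers}. Preprint, github.com/openai/math, 2026.

\end{document}
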